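# Time delays at finite Ehrenfest time beyond the leading order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the Wigner–Smith matrix $Q$ of a chaotic cavity with $M$ channels are known to high orders in $1/M$, provided that the Ehrenfest time $\tau_{\rm E}$ is negligible compared with the dwell time $\tau_{\rm D}$. Outside this random matrix regime their generating function has only been found at leading order. Here we determine all the terms of ${\rm Tr}\,Q^k$ that survive as $M\to\infty$, for every $k$ and every value of $\tau_{\rm E}/\tau_{\rm D}$. We work with a class of quantised chaotic maps in which diffraction is modelled by random scattering inside small phase-space cells, so that the trajectory sums can be evaluated rigorously. The weak-localisation correction to the moment generating function is obtained in closed form, including its dependence on magnetic field and absorption. The fluctuations are shown to be Gaussian, and their correlations in energy and field are found with and without time-reversal symmetry. For small openings these results do not depend on the map. The method also gives the corresponding results for all transport moments.

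*Keywords:* semiclassical approach, Ehrenfest time, Wigner time delay, weak localisation

## 1. Introduction

The duration of a scattering process with $M$ open channels is described by the Wigner–Smith matrix [1, 2]
$$Q=-i\hbar S^\dagger\frac{dS}{dE}.\tag{1}$$
Its eigenvalues are the proper time-delays and their mean is the Wigner time delay $\tau_{\rm W}$. In a chaotic cavity they fluctuate on the scale of the classical dwell time $\tau_{\rm D}=1/\mu$. Their statistics are contained in
$$\Phi(s)=-\ln\det(1-s\mu Q),\qquad G(s)=\frac sM\frac{d\langle\Phi\rangle}{ds}=\frac1M\sum_{k\ge1}s^k\langle{\rm Tr}(\mu Q)^k\rangle=G_0+\frac{G_1}{M}+\dots\tag{2}$$

In random matrix theory (RMT), the inverse proper time-delays form a Laguerre ensemble [3], with $\beta=1$ in the presence of time-reversal symmetry (TRS) and $\beta=2$ in its absence. From it one obtains the covariances of the moments [4] and recursions for all orders of (2) [5].

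Semiclassically, the same expansion comes from trajectories that exchange partners in close encounters [6, 7]. Kuipers, Savin and Sieber [8] simplified this approach by writing $Q$ as an overlap of internal wave functions. They derived the second moments at any $M$, together with $G_0,\dots,G_4$. For $\beta=1$ the first two orders are
$$G_0=h,\qquad G_1=-\frac s2\frac{d}{ds}\ln\Big[1-\frac{2h^2}{(1-h)^2}\Big],\qquad s=\frac{h(1-h)}{1+h}.\tag{3}$$
Novaes later extended their method to all moments for $\beta=2$ [9], and tunnel barriers have also been included [10]. Recent reviews are [11, 12].

All of these results neglect the duration of the encounters. This is the Ehrenfest time $\tau_{\rm E}\approx\lambda_{\rm L}^{-1}\ln M$, where $\lambda_{\rm L}$ is the Lyapunov exponent [13], and its inclusion was left open in [8]. When $\theta=\tau_{\rm E}/\tau_{\rm D}$ is of order one, $M$ is exponentially large in $\lambda_{\rm L}\tau_{\rm D}$. The relevant parts of ${\rm Tr}\,Q^k$ are then the leading term, the weak-localisation correction $G_1$ and the fluctuations.

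The leading term was obtained by Waltner, Kuipers and Richter [14]. It agrees with *effective RMT* [15], which treats trajectories shorter than $\tau_{\rm E}$ classically and assigns a smaller random matrix to the others. At the next order effective RMT is unreliable. It gives the variance of the conductance correctly [16], but misses the suppression of weak localisation [13, 17] and the change in parametric correlations [18]. Calculations beyond the leading order have therefore proceeded one observable at a time, for example for the conductance [16–19] and the survival probability [20]. To our knowledge, neither $G_1$ nor the covariance of general moments is known for $\theta>0$.

In this paper we derive both. At zero field and without absorption, the extension of (3) is
$$G_1=2s\frac{d}{ds}{\rm artanh}\,\frac{h^2e^{-\kappa\theta}}{1-2h+\kappa},\qquad \kappa=(1-h)\sqrt{1-2h-h^2},\qquad \frac{s}{1-s\theta}=\frac{h(1-h)}{1+h}.\tag{4}$$
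Following Aleiner and Larkin [13], we represent diffraction by random scattering on a small phase-space scale, which sets $\tau_{\rm E}$. We do so for a class of chaotic maps, where no assumption about action correlations is needed. Our derivations are proofs for this class. For cavities without added randomness we have checks against known semiclassical results, but no proof.

Section 2 introduces the maps and reduces the trajectory sums to determinants of fixed size. Section 3 treats the moment generating function and section 4 the fluctuations. We conclude in section 5. The appendices contain a convergence proof, the transport moments and a comparison with earlier work.

## 2. Resonance scattering in chaotic maps

### 2.1. The quantum map

The classical dynamics is the shift on sequences of letters from a finite alphabet. The sequences follow a stationary Markov chain which is irreducible and aperiodic, with rational transition probabilities. This is the symbolic form of an area-preserving map of baker type, and the probability $\pi(v)$ of a word $v$ is the area of a phase-space cell. Words of zero probability are discarded.

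Time reversal is an involution $a\to\bar a$ of the letters. The reverse $\bar v$ of a word is read backwards with every letter barred, and $\pi(\bar v)=\pi(v)$. We assume $\bar a\ne a$ and $\pi(a\bar a)=0$, so that trajectories do not retrace themselves and no word is its own reverse. An example is an alphabet of four letters in which $a$ is followed with equal probability by any letter except $\bar a$.

The opening is an additional letter $\circ=\bar\circ$. It occurs at each step with rational probability $p=1-q$, after which the chain restarts from its stationary distribution. Thus $\mu=p$.

To quantise, we fix $n\ge2$. Each word $e$ of $n+1$ letters, with $\circ$ allowed, carries a space $\mathcal H_e$ whose dimension is $N$ times the probability of $e$. Here $N$ runs through the multiples of a common denominator $N_0$. For each word $v$ of $n$ letters we choose a Haar-distributed unitary matrix
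$$U_v:\ \bigoplus_a\mathcal H_{av}\to\bigoplus_a\mathcal H_{va}.$$
For $\beta=2$ these are independent. For $\beta=1$ we identify the bases of $\mathcal H_e$ and $\mathcal H_{\bar e}$, and the only constraint is $U_{\bar v}=U_v^{\rm T}$. Matrices whose word contains $\circ$ will drop out and may be chosen arbitrarily.

Two trajectories can exchange their continuations exactly when they share $n$ consecutive letters. Hence $\tau_{\rm E}=n$ and $\theta=np$. Related quantisations of Markov maps appear in [21], and the description of encounters by repeated words in [22].

A magnetic field $B$ multiplies $\mathcal H_e$ by $\exp[i\sqrt p\,B\phi(e)]$ before each step. We use the symmetric gauge $\phi(a_0\dots a_n)=[\phi(a_0)+\phi(a_n)]/2$, with $\phi(\bar a)=-\phi(a)$. The flux is normalised so that its sum over $t$ steps of the closed chain has variance asymptotic to $t$.

Let $\hat U$ be the resulting $N\times N$ quantum map. Let $\Pi$ project onto the words that begin with $\circ$, so that there are $M=pN$ channels. The internal wave functions and the scattering matrix are [23]
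$$b=[1-z(1-\Pi)\hat U]^{-1}\Pi,\qquad S=z\Pi\hat Ub,\qquad z=\rho e^{ip\epsilon},\qquad r\equiv\rho^2=1-p\Gamma,\tag{5}$$
where the energy $\epsilon$ and the absorption rate $\Gamma$ are measured in units of the escape rate. Since $z\hat Ub=S+(1-\Pi)b$ and $\Pi b=\Pi$, the overlap representation used in [8] becomes
$$Q=b^\dagger b=\frac{1-S^\dagger S}{p\Gamma}.\tag{6}$$
This is the time-delay matrix with absorption [24], and it tends to (1) as $\Gamma\to0$.

Limits are taken in the following order. First $N\to\infty$, with all other parameters fixed and $\Gamma>0$. The lossless case means that $\Gamma\to0$ afterwards, so that long trajectories are summed order by order in $1/M$, as in [8]. Finally the opening is made small, $p\to0$ with $np\to\theta$. Statements about generating functions refer to each Taylor coefficient in $s$.

### 2.2. Short and long trajectories

The splitting assumed in effective RMT, and justified for cavities in [25], is exact here. Consider the channels whose second $\circ$ comes $j\le n$ places after the first. There are $Mpq^{j-1}$ of them and they all exit after $j$ steps, so on them $S$ is $z^j$ times a fixed isometry. For $|z|=1$, unitarity forces the images of the other channels to be orthogonal to the range of this isometry. By analyticity the same holds for all $z$. Therefore $S^\dagger S$ is block diagonal and equals $r^j$ on this block.

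The remaining $\tilde M=Mq^n$ channels are the words $\circ v$ with no $\circ$ in $v$. From now on $v$ and $e$ denote words without $\circ$. The matrix $U=\bigoplus_vU_v$ maps an incoming to an outgoing space, each of dimension $\tilde N=Nq^n$, and $U_v$ has size $d_v=\tilde N\pi(v)$.

Let $P$ project onto the incoming spaces $\mathcal H_{\circ v}$ and $P'$ onto the outgoing spaces $\mathcal H_{v\circ}$. Let $\Sigma$ send each outgoing $\mathcal H_e$ to the incoming $\mathcal H_e$ with its magnetic phase, so that $\Sigma\Sigma^\dagger=1-P$ and $\Sigma^\dagger\Sigma=1-P'$. A wave that reaches $v\circ$ exits $n$ steps later. On the remaining channels $S^\dagger S$ is thus unitarily equivalent to $r^n\tilde S^\dagger\tilde S$, where
$$\tilde S=zP'(1-zU\Sigma)^{-1}UP.\tag{7}$$
With $t_j=(1-r^j)/\Gamma$, equation (6) gives
$$\Phi=-M\sum_{j=1}^npq^{j-1}\ln(1-st_j)-\tilde M\ln(1-st_n)+\tilde\Phi,\tag{8}$$
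$$\tilde\Phi=-\tilde M\ln\Big(1-\frac{\tilde s}\Gamma\Big)-\ln\det(1-\lambda\tilde S^\dagger\tilde S),\qquad \tilde s=\frac{sr^n}{1-st_n},\qquad\lambda=\frac{\tilde s}{\tilde s-\Gamma}.\tag{9}$$
Effective RMT would now replace $U$ by a single random matrix. We keep its block structure.

### 2.3. Subtrees

The tree-like parts of the diagrams, summed recursively in [6–8], can be removed by an algebraic identity. On the direct sum of the incoming and outgoing spaces define
$$\mathcal U=\begin{pmatrix}0&U^\dagger\\U&0\end{pmatrix},\quad \mathcal P=\begin{pmatrix}P&0\\0&P'\end{pmatrix},\quad \mathcal S=\begin{pmatrix}0&e^{ip\epsilon}\Sigma\\e^{-ip\epsilon}\Sigma^\dagger&0\end{pmatrix},\quad \mathcal M=\alpha\mathcal P+\rho\mathcal S,\tag{10}$$
with $\alpha^2=\lambda r$. They satisfy $\mathcal U^2=1$, $\mathcal S^2=1-\mathcal P$ and $\mathcal{SP}=0$. Taking a Schur complement shows that
$$\det(1-\lambda\tilde S^\dagger\tilde S)=\frac{\det(1-\mathcal{UM})}{\det(1-\mathcal{UM})|_{\alpha=0}}.\tag{11}$$

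For a scalar $f$, put $\mathcal M'=(1-f\mathcal M)^{-1}(\mathcal M-f)$. Because $\mathcal U^2=1$,
$$(\mathcal U-\mathcal M)(1+f\mathcal M')=(1-f\mathcal U)(\mathcal U-\mathcal M'),\tag{12}$$
which is an identity of Ihara–Bass type (compare [26]). Explicitly,
$$\mathcal M'=\frac{\rho(1-f^2)}{1-rf^2}\,\mathcal S+\frac{\alpha-f}{1-\alpha f}\,\mathcal P-\frac{(1-r)f}{1-rf^2}\,(1-\mathcal P).\tag{13}$$
We choose $f=p\alpha/(1-qr)+O(\alpha^3)$ to solve the subtree equation
$$p\,\frac{\alpha-f}{1-\alpha f}=q\,\frac{(1-r)f}{1-rf^2}.\tag{14}$$
Then
$$\mathcal M'=x\mathcal S+y\mathcal C,\qquad \mathcal C=\frac{\mathcal P-p}{\sqrt{pq}},\qquad x=\frac{\rho(1-f^2)}{1-rf^2},\qquad y=\sqrt{\frac qp}\,\frac{(1-r)f}{1-rf^2}.\tag{15}$$
Now take determinants in (12), using $1+f\mathcal M'=(1-f^2)(1-f\mathcal M)^{-1}$. The eigenvalues of $\mathcal U$ are $\pm1$ and those of $\mathcal M$ are $\alpha$ and $\pm\rho$, so
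$$-\ln\det(1-\lambda\tilde S^\dagger\tilde S)=\tilde N\ln\frac{1-f^2}{(1-\alpha f)^{2p}(1-rf^2)^q}+\Psi-\Psi|_{\alpha=0},\qquad \Psi=\sum_{l\ge1}\frac{{\rm Tr}(\mathcal{UM}')^l}{l}.\tag{16}$$
This holds for each realisation as a power series in $\alpha$ and $\rho$. Every coefficient contains finitely many traces, since $x=O(\rho)$ and $y=O(\alpha)$.

A convenient variable $h$ is defined by $f^2=h/(rh-\Gamma)$. With $g=1-qh$, equations (14), (15) and (9) become
$$\alpha=\frac{f(\Gamma+rg)}{g},\qquad x=\rho(1+ph),\qquad y^2=pq\,h(rh-\Gamma),\tag{17}$$
$$\tilde s=\frac{h(\Gamma+rg)^2}{\Gamma h+rg(g+2h)}.\tag{18}$$
Thus $h$, $x$ and $y^2/p$ are analytic in $\tilde s$ near zero, and remain so at $\Gamma=0$ and at $p=0$.

### 2.4. Diagrammatic rules for the loops

The remainder $\Psi$ consists of *loops* ${\rm Tr}(\mathcal UA_1\cdots\mathcal UA_l)$, with each $A_i$ equal to $\mathcal S$ or $\mathcal C$. Call the incoming or outgoing space of one word $v$ a *port*. The diagonal blocks of $\mathcal S$ and $\mathcal C$ with respect to the ports are traceless. This property fixes the statistics of the loops, by a block version of second-order freeness [27, 28] that we now derive.

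Consider a product of loops, possibly at different energies and fields, with $L$ factors $\mathcal U$ in total. Fix the port of every matrix index. The complex conjugate of $\mathcal U_{ij}$ occurs as $\mathcal U_{ji}$ and, for $\beta=1$, as $\mathcal U_{\bar i\bar j}$. Here the bar exchanges the incoming port of $v$ with the outgoing port of $\bar v$. The Weingarten formula [29] therefore writes the average as a sum over pairings of the indices. A row index and a column index of $\mathcal U$ are identified directly, while two row indices or two column indices are identified through time reversal.

Following a pairing through the factors $\mathcal U$ produces $V$ closed cycles, and following it through the factors $A_i$ produces $V'$ closed cycles. The Weingarten coefficient is $O(N^{V-L})$ [29]. Each cycle of the second kind gives the trace of a product of blocks, which is $O(N)$. So the term is $O(N^{V+V'-L})$.

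Each cycle of the first kind contains at least two factors, so $V\le L/2$. When $V=L/2$, the coefficient is asymptotic to a product with one factor $1/d_v$ for each pair. A cycle of the second kind with a single $A_i$ joins a row index to a column index. It gives the trace of a diagonal block, which vanishes. Hence also $V'\le L/2$.

As $N\to\infty$, only pairings in which every cycle has exactly two factors remain. Draw each loop as a polygon whose vertices are alternately $\mathcal U$ and $A_i$. Such a pairing is an involution of the polygons that preserves adjacency and vertex type, and fixes no vertex. A reflection of a polygon onto itself either fixes a vertex or exchanges the types. This leaves three possibilities:

- Two loops of equal length are matched with opposite orientations.
- Two loops of equal length are matched with the same orientation ($\beta=1$ only).
- A loop is matched with itself by a half turn ($\beta=1$ only). This is the Möbius strip of [7, 8].

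The weight factorises over the matched pairs and the half turns, which is Wick's theorem. All joint moments of the loops therefore converge to Gaussian ones. The half turns give the means and the other matchings give the covariances.

To evaluate them, let $\sigma,\sigma'$ label ports and define
$$(A*A')_{\sigma\sigma'}=\frac{{\rm Tr}(A_{\sigma\sigma'}A'_{\sigma'\sigma})}{\sqrt{d_\sigma d_{\sigma'}}}.\tag{19}$$
Let $J$ exchange the two ports of each word, and let subscripts 1 and 2 denote two sets of values of $(s,\epsilon,B)$. Each of the $l$ opposite matchings of ${\rm Tr}(\mathcal{UM}_1')^l$ with ${\rm Tr}(\mathcal{UM}_2')^l$ contributes ${\rm tr}\,K^l$, where $K=J(\mathcal M_1'*\mathcal M_2')$. Since $\mathcal C*\mathcal C=1$ and $\mathcal C*\mathcal S=\mathcal S*\mathcal C=0$,
$$K=\begin{pmatrix}X\mathcal L_n^\dagger&Y\\Y&X\mathcal L_n\end{pmatrix},\qquad X=qx_1x_2,\qquad Y=y_1y_2.\tag{20}$$
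Here $\mathcal L_m$ is the classical propagator on words of $m$ letters. If a word $e$ of $m+1$ letters begins with $v$ and ends with $v'$, then
$$(\mathcal L_m)_{v'v}=\frac{\pi(e)}{\sqrt{\pi(v)\pi(v')}}\,e^{ip\omega+i\delta\phi(e)},\qquad\omega=\epsilon_1-\epsilon_2,\tag{21}$$
and all other elements vanish. The opposite matchings have $\delta=\sqrt p(B_1-B_2)$, and we call this matrix $K_-$. Matching with the same orientation replaces $(\mathcal M'_2)_{ij}$ by $(\mathcal M'_2)_{\bar j\bar i}$, which simply reverses $B_2$. This gives $K_+$, with $\delta=\sqrt p(B_1+B_2)$. Summing over $l$,
$${\rm cov}(\Psi_1,\Psi_2)\to-\ln\det(1-K_-)-\delta_{\beta,1}\ln\det(1-K_+).\tag{22}$$

The half turn of ${\rm Tr}(\mathcal{UM}')^{2l}$ is a path of $l$ steps from a port to its time reverse. Let $R_m$ reverse the words of $m$ letters. The contribution is then ${\rm tr}(JR_nK_+^l)$, with both parameter sets equal. Now $\omega=0$, so $R_n\mathcal L_nR_n=\mathcal L_n^\dagger$. On the eigenvectors $(\pm R_n\psi,\psi)$ of $JR_n$, the matrix $K_+$ consequently acts as $X\mathcal L_n\pm YR_n$. Summing with the weight $1/2l$ gives
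$$\langle\Psi\rangle\to\frac{\delta_{\beta,1}}2\ln\frac{\det(1-X\mathcal L_n+YR_n)}{\det(1-X\mathcal L_n-YR_n)}.\tag{23}$$

So far these limits hold for each coefficient in $\alpha$ and $\rho$. Appendix A shows that the series in $\rho$ can be summed for every $\Gamma>0$.

### 2.5. Shrinking the encounters

The size of the determinants (22) and (23) grows exponentially with the Ehrenfest time. We reduce them by shortening the encounters one letter at a time. For $m\ge2$ and words $u$ of $m-1$ letters, define
$$(L_+\psi)(ua)=\sqrt{\frac{\pi(ua)}{\pi(u)}}\,e^{i[p\omega+\delta\phi(a)]/2}\psi(u),\qquad (L_-\psi)(u)=\sum_a\sqrt{\frac{\pi(au)}{\pi(u)}}\,e^{i[p\omega+\delta\phi(a)]/2}\psi(au).\tag{24}$$
These satisfy $L_+^\dagger L_+=L_-L_-^\dagger=1$ and $L_-L_+=\mathcal L_{m-1}$. The Markov property $\pi(aua')\pi(u)=\pi(au)\pi(ua')$ gives $L_+L_-=\mathcal L_m$. At $\omega=0$ we also have $L_-=R_{m-1}L_+^\dagger R_m$, and hence $L_-R_mL_+=R_{m-1}$.

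Factor out $1-YR_m$, whose inverse is $(1+YR_m)/(1-Y^2)$, and use $\det(1-AA')=\det(1-A'A)$:
$$\begin{aligned}\det(1-X\mathcal L_m-YR_m)&=\det(1-YR_m)\det\Big[1-\frac{X\,L_-(1+YR_m)L_+}{1-Y^2}\Big]\\&=\det(1-YR_m)\det(1-X'\mathcal L_{m-1}-Y'R_{m-1}),\end{aligned}\tag{25}$$
where
$$X'=\frac{X}{1-Y^2},\qquad Y'=\frac{XY}{1-Y^2}.\tag{26}$$
The same step applies to $\det(1-K)$ at any $\omega$. One replaces $R_m$ by $J$, $L_+$ by ${\rm diag}(L_-^\dagger,L_+)$ and $L_-$ by ${\rm diag}(L_+^\dagger,L_-)$. The relation $L_-JL_+=J$ then follows from $L_+^\dagger L_+=L_-L_-^\dagger=1$.

After $n-1$ steps we reach single letters. Write the iterates of (26) as $X_j=1-p\xi_j$ and $Y_j=p\eta_j$. Then $\xi_{j+1}=\xi_j-p\eta_j^2+O(p^2)$ and $\eta_{j+1}=\eta_j-p\xi_j\eta_j+O(p^2)$. This is an Euler scheme, and as $p\to0$ with $np\to\theta$ it converges to the flow
$$\frac{d\xi}{d\theta}=-\eta^2,\qquad\frac{d\eta}{d\theta}=-\xi\eta,\qquad \xi_0=1+\Gamma-h_1-h_2,\qquad \eta_0^2=h_1h_2(h_1-\Gamma)(h_2-\Gamma).\tag{27}$$
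The initial values come from (17) and (20). The flow conserves $\kappa^2=\xi^2-\eta^2$, and its solution is
$$\xi=\kappa\,\frac{1+w^2}{1-w^2},\qquad\eta=\frac{2\kappa w}{1-w^2},\qquad w=\frac{\eta_0\,e^{-\kappa\theta}}{\xi_0+\kappa},\qquad\kappa=\sqrt{\xi_0^2-\eta_0^2}.\tag{28}$$

It remains to treat $\mathcal L_1$, whose size is fixed. At $p=0$ it has the simple eigenvalue 1, with left and right eigenvector $\sqrt\pi=R_1\sqrt\pi$, and its other eigenvalues lie inside the unit circle. For small $p$ the leading eigenvalue governs the characteristic function of the flux, which has mean zero and unit variance per step. It therefore equals $1+p(i\omega-\gamma)+o(p)$, where $\gamma=\gamma_\pm=(B_1\pm B_2)^2/2$ for $K_\pm$. Hence
$$p\,(1-X_{n-1}\mathcal L_1)^{-1}\to\frac{|\sqrt\pi\rangle\langle\sqrt\pi|}{\xi+\gamma-i\omega},\qquad \frac{\det(1-X_{n-1}\mathcal L_1)}p\to c_0\,(\xi+\gamma-i\omega),$$
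with $c_0\ne0$ depending only on the chain. The two types of reduced determinant follow:
$$\frac{\det(1-X_{n-1}\mathcal L_1\mp Y_{n-1}R_1)}{p}\to c_0(\xi+\gamma\mp\eta),\qquad \frac{\det(1-K)_{\rm red}}{p^2}\to c_0^2\big[(\xi+\gamma)^2+\omega^2-\eta^2\big].\tag{29}$$
The second determinant is even in $Y$, so the sign of $\eta_0$ plays no role there. All these limits are uniform for $s_1,s_2$ in a small complex disc, and so the Taylor coefficients converge as well.

## 3. Moment generating functions

For a small opening, (9) and (18) relate $h$ to $s$ by
$$\tilde s=\frac{s\,e^{-\Gamma\theta}}{1-s(1-e^{-\Gamma\theta})/\Gamma}=\frac{h(1+\Gamma-h)^2}{1+\Gamma h-h^2},\tag{30}$$
with $h=0$ at $s=0$. For $\Gamma=0$ this is the relation in (4).

### 3.1. Leading order

Let $M\Phi_0$ be the sum of the terms proportional to $N$ in (8), (9) and (16). It is explicit at finite $p$, and does not depend on $\epsilon$, $B$ or $\beta$. By (14), the logarithm on the right of (16) is stationary in $f$. The leading part of $\tilde s\,d\tilde\Phi/d\tilde s$ is therefore
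$$\tilde M\,\frac{\alpha f-\lambda}{1-\alpha f}=\tilde M\,\frac{h(\Gamma+rg)}{rg(1+ph)}.$$
For $\Gamma\to0$ and $p\to0$ we find
$$G_0=\int_0^\theta\frac{st\,e^{-t}}{1-st}\,dt+e^{-\theta}\,\frac{s\theta+h}{1-s\theta}.\tag{31}$$
This is the result of [14]: an exponential density below $\tau_{\rm E}$, and the RMT density shifted by $\tau_{\rm E}$ with weight $e^{-\theta}$.

### 3.2. Subleading order

Define $\Phi_1$ as the limit of $\langle\Phi\rangle-M\Phi_0$, so that $G_1=s\,d\Phi_1/ds$. By (23) it vanishes for $\beta=2$.

For $\beta=1$ we apply (25) to both determinants in (23). No word is its own reverse, so $R_m$ has equally many eigenvalues $+1$ and $-1$. The factors $\det(1\pm Y_jR_m)$ thus cancel at every step. The term $\Psi|_{\alpha=0}$ has $Y=0$ and does not contribute. With $Y=y^2$ and (29), we obtain our first main result,
$$\boxed{\ \Phi_1={\rm artanh}\,\frac{\eta}{\xi+2B^2},\qquad \xi_0=1+\Gamma-2h,\qquad\eta_0=h(h-\Gamma).\ }\tag{32}$$
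Here $\xi$ and $\eta$ are given by (28) and $h$ by (30). The constant $c_0$ has cancelled, so the result is the same for every chain.

At $B=0$ we have $\Phi_1=2\,{\rm artanh}\,w$, and setting $\Gamma=0$ gives (4). If also $\theta=0$, then $\Phi_1=\frac12\ln[(1-h)^2/(1-2h-h^2)]$, which is (3).

For $\Gamma=0$ the low moments follow from
$$\Phi_1=\frac{h^2e^{-(1-2h)\theta}}{1+2B^2-2h}+O(h^6),\qquad h=s+(2+\theta)s^2+(6+4\theta+\theta^2)s^3+\dots$$
At zero field,
$$G_1=e^{-\theta}\big[2s^2+(18+12\theta)s^3+(128+136\theta+44\theta^2)s^4+O(s^5)\big].\tag{33}$$
For the conductance, effective RMT can be repaired by a factor $e^{-\theta}$ [17]. Here that prescription would give $18+6\theta$ in place of $18+12\theta$, so it fails from the third moment on.

### 3.3. Density of the proper time-delays

We now find the signed density whose moments are generated by (4). Put $t=1/s$. The relation in (4) reads
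$$\frac1{t-\theta}=3-(1+h)-\frac2{1+h}.$$
It maps the disc $|1+h|<\sqrt2$ one-to-one onto the complement of the interval $[t_-,t_+]$, where $t_\pm=\theta+3\pm\sqrt8$.

In this disc both $1-h=2-(1+h)$ and $\chi=\sqrt{2-(1+h)^2}$ have arguments in $(-\pi/4,\pi/4)$. Their product and their ratio therefore have positive real parts. It follows that
$$w=\frac{1-h-\chi}{1-h+\chi}\,e^{-\theta(1-h)\chi}$$
satisfies $|w|<1$, so $\Phi_1$ is analytic off the interval.

At the end points $\chi$ vanishes like $|t-t_\pm|^{1/4}$ and $1-w$ is proportional to $\chi$. Thus $\Phi_1\sim-\frac14\ln|t-t_\pm|$ for every $\theta$. Cauchy's formula now gives $\Phi_1=-\int dt'\,\delta\mathcal N(t')/(t-t')$, where
$$\delta\mathcal N(t)=\frac2\pi\,{\rm Im}\,{\rm artanh}\,w\Big|_{s=1/(t+i0)},\qquad t_-<t<t_+.\tag{34}$$
In the sense of moments, this is the weak-localisation correction to the number of proper time-delays below $t\tau_{\rm D}$.

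Inside the interval the correction oscillates and decays exponentially with $\theta$. At the two edges it keeps the point masses of weight $1/4$ familiar from RMT. For large $\theta$ these are compensated within a distance of order $\theta^{-4}$.

## 4. Second moments

### 4.1. Covariances of the traces

By section 2.4 and appendix A, the traces ${\rm Tr}(\mu Q)^k$ at any finite set of energies and fields become jointly Gaussian as $N\to\infty$, once their leading terms are subtracted. We apply (22) to $\Psi-\Psi|_{\alpha=0}$ and reduce the determinants as in section 2.5. This gives our second main result, with $o(1)$ referring to $p\to0$:
$$\boxed{\ \lim_{N\to\infty}{\rm cov}\big(\Phi(s_1),\Phi(s_2)\big)=\frac2\beta\,c+C_{\gamma_-}+\delta_{\beta,1}C_{\gamma_+}+o(1),\ }\tag{35}$$
$$C_\gamma=\ln\frac{\Delta(h_1,0)\,\Delta(0,h_2)}{\Delta(h_1,h_2)\,\Delta(0,0)},\qquad\Delta(h_1,h_2)=\kappa^2+2\gamma\xi+\gamma^2+\omega^2.\tag{36}$$
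Here $\kappa$ and $\xi$ are given by (27) and (28).

The term $c$ collects the factors $\det(1-Y_jJ)$. If $W_m$ is the number of words of $m$ letters, then
$$c=-\sum_{j=0}^{n-2}W_{n-j}\ln(1-Y_j^2).\tag{37}$$
It depends on the chain and grows with $n$, but it is exactly independent of the energies and fields. It describes sample-to-sample fluctuations, and cancels from all covariances of differences taken within one sample. A similar distinction between sample and energy fluctuations was observed for the conductance in [30].

For $\gamma=0$, only the conserved quantity $\kappa$ appears in (36), and $\theta$ enters solely through the shift (30). *Effective RMT is therefore exact for the energy correlations of all the moments*, both for $\beta=2$ and for $\beta=1$ at zero field. For $\gamma>0$ the flowing variable $\xi$ appears and effective RMT fails.

Since $C_\gamma=O(\omega^{-2})$, averaging ${\rm Tr}\,Q^k(\epsilon,B)-{\rm Tr}\,Q^k(\epsilon,B')$ over an energy window of width $\Omega\gg1$ leaves a limiting variance of order $1/\Omega$. The field dependence in (32) can thus be recovered from the spectral average of an individual system.

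### 4.2. The Wigner time delay and the second moment

Set $\Gamma=0$ and $D=1+\gamma-i\omega$. Expanding (28) gives
$$\Delta=(1+\gamma-h_1-h_2)^2+\omega^2-h_1^2h_2^2\big[1+\gamma-\gamma e^{-2\theta}+O(h_1,h_2)\big].$$
Each term $C_\gamma$ therefore contributes
$$2\,{\rm Re}\,D^{-2}\tag{38}$$
to the autocorrelation of ${\rm Tr}\,\mu Q$. The offset $c$ is divisible by $h_1^2h_2^2$ and does not enter. In particular, the leading variance ${\rm var}(\mu\tau_{\rm W})=4/(\beta M^2)$ holds at every Ehrenfest time.

The contribution of $C_\gamma$ to the autocorrelation of ${\rm Tr}(\mu Q)^2$ is
$${\rm Re}\Big[\frac{8(2+\theta)^2}{D^2}+\frac{16(2+\theta)}{D^3}+\frac{12}{D^4}\Big]+\frac4{|D|^2}+\frac{4\gamma(1-e^{-2\theta})}{|D|^2}.\tag{39}$$
The last term is the first deviation from effective RMT.

## 5. Conclusions and discussion

We have extended the subleading moment generating function of [8] to arbitrary Ehrenfest time, and found the joint fluctuations of all the traces ${\rm Tr}\,Q^k$. Together with the leading order, (32) and (35) describe everything that survives as $M\to\infty$. Two exact steps replace the enumeration of overlapping encounters. The identity (12) removes the subtrees, and the recursion (26) turns the length of the encounters into the time variable of a solvable flow.

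The results are proved for the maps of section 2.1, in the order of limits stated there. They do not depend on the Markov chain, apart from the offset (37), and they reproduce the cavity results listed in appendix C. We therefore expect them to hold for generic chaotic cavities, but this remains a conjecture. We have also not extended $G_2,G_3,\dots$ to $\theta>0$.

The exclusion of self-retracing trajectories can be relaxed. If $\pi(a\bar a)>0$ and $n$ is odd, we still have $v\ne\bar v$, and section 2 is unchanged. The factors $\det(1\pm Y_jR_m)$ no longer cancel, but they are independent of $B$. Equation (32) then gives the field-sensitive part of the mean.

## Appendix A. Summing over long trajectories

Expanding (7), we may write ${\rm Tr}(\tilde S^\dagger\tilde S)^k=\sum_l\rho^lZ_l$. Each $Z_l$ is a sum, with phases, of at most $l^{2k}$ traces ${\rm Tr}\,W$. Here $W$ is a product of $l$ factors $U$ or $U^\dagger$, separated by $\Sigma$, $\Sigma^\dagger$, $P$ or $P'$. We show that $\tau_W=\lim_{N\to\infty}\langle{\rm Tr}\,W\rangle/\tilde N$ exists and that, for each $m$,
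$$\big\langle|{\rm Tr}\,W-\tilde N\tau_W|^m\big\rangle^{1/m}\le Cl^8.\tag{A.1}$$
Constants may depend on $m$, $n$, $p$ and the chain, but not on $N$ or $W$.

**Fluctuations.** A real function with Lipschitz constant $\Lambda$ on a product of unitary groups, in the Hilbert–Schmidt metric, deviates from its mean by more than $t$ with probability at most $2\exp(-c_1d\,t^2/\Lambda^2)$. Here $d$ is the smallest dimension and $c_1>0$ is an absolute constant [31]. For ${\rm Tr}\,W$ we have $\Lambda\le l\sqrt{2\tilde N}$, and $d$ is proportional to $\tilde N$. The $m$-norm of ${\rm Tr}\,W-\langle{\rm Tr}\,W\rangle$ is thus at most $Cl$.

**Mean.** We use the polynomial method of [32]. Write $N=jN_0$, $d_v=jd_v^0$ and $u=1/j$, and let $F(u)=\langle{\rm Tr}\,W\rangle/\tilde N$, so that $|F|\le1$.

In the Weingarten formula, each trace of deterministic blocks is proportional to $j$. For $j\ge l$, the coefficient belonging to $U_v$ is a fixed linear combination of terms $\prod_i(d_v+k_i)^{-1}$, with at most $l$ factors and integers $|k_i|<l$ [29]. Set
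$$H(u)=\prod_v\prod_{k=1}^l\big[1-(ku/d_v^0)^2\big]^l.$$
Then $FH$ is a Laurent polynomial in $u$. It is bounded as $u\to0$, so it is a polynomial. Both its degree and that of $H$ are at most an integer $\nu=Cl^2$.

Let $u_0=1/(4\nu^2)$. On $[0,u_0]$ we have $0\le1-H\le\nu^2u^2$. The bound $|FH|\le1$ holds at the points $1/j$, whose spacing is at most $u_0^2$. Markov's inequality for polynomials states that
$$\sup|(FH)'|\le\frac{2\nu^2}{u_0}\sup|FH|.$$
Hence $\sup|FH|\le1+\frac12\sup|FH|$, which gives $\sup|FH|\le2$ and $\sup|(FH)'|\le16\nu^4$. It follows that $|F(u)-F(0)|\le C\nu^4u$ for $u\le u_0$. For $u>u_0$ the same bound follows from $|F|\le1$. This proves (A.1).

**Summation.** By (A.1), after the terms proportional to $\tilde N$ are subtracted, the series $\sum_l\rho^lZ_l$ converges in every $m$-norm for $\rho<1$, uniformly in $N$. The limit $N\to\infty$ may therefore be taken term by term in all joint moments. The limiting moments are Gaussian, and the means and covariances are power series that converge for $|\rho|<1$.

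At each order in $\alpha$, the closed expressions in (16), (22) and (23) are analytic in $\rho$ wherever $1-qr$, $\det(1-qr\mathcal L_n)$ and $\det(1-qr\mathcal L_n^\dagger)$ do not vanish. Since $\|\mathcal L_n\|\le1$, this includes $|\rho|\le1$. They have the same Taylor coefficients as the series above, so they give the limits for all $\Gamma>0$.

## Appendix B. Transport moments

For two leads we use two opening letters, with probabilities $p\nu_1$ and $p\nu_2$, where $\nu_1+\nu_2=1$. Then $P=P_1+P_2$ and $P'=P_1'+P_2'$. The short trajectories give a deterministic contribution proportional to $N$. For the others, let $T=P_1\tilde S^\dagger P_2'\tilde SP_1$. The determinant $\det(1-\lambda T)$ is given by (11) with $\mathcal M=\alpha\,{\rm diag}(P_1,P_2')+\rho\mathcal S$.

Put $\mathcal F={\rm diag}(f,\hat f)$, $\hat{\mathcal F}={\rm diag}(\hat f,f)$ and $\mathcal M'=(1-\mathcal M\hat{\mathcal F})^{-1}(\mathcal M-\mathcal F)$. As $\mathcal{FU}=\mathcal U\hat{\mathcal F}$, identity (12) becomes
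$$(\mathcal U-\mathcal M)(1+\hat{\mathcal F}\mathcal M')=(1-\mathcal{FU})(\mathcal U-\mathcal M').$$
We choose $f$ and $\hat f$ to make the diagonal blocks of $\mathcal M'$ traceless. Their Taylor coefficients in $\alpha$ again have only powers of $1-qr$ as denominators. Section 2.4 and appendix A thus apply, and we may set $\rho=1$ after $N\to\infty$. The conditions are then
$$\nu_1\frac{\alpha-f}{1-\alpha\hat f}=\nu_2f,\qquad\nu_2\frac{\alpha-\hat f}{1-\alpha f}=\nu_1\hat f.$$
With $h=f\hat f$ they give
$$h=\lambda(\nu_1+\nu_2h)(\nu_2+\nu_1h),\qquad \mathcal M'=\mathcal S+{\rm diag}\Big(f\big[\tfrac{\nu_2}{\nu_1}P_1-P_2\big],\ \hat f\big[\tfrac{\nu_1}{\nu_2}P_2'-P_1'\big]\Big).\tag{B.1}$$

In (20) we now have $X=q$. For the mean, $Y=-ph$. For the covariance the two off-diagonal entries differ, but the determinant depends only on their product $p^2h_1h_2$. Equations (32) and (35) therefore hold for $-\ln\det(1-\lambda T)$ with $\xi_0=1$, taking $\eta_0=-h$ for the mean and $\eta_0^2=h_1h_2$ for the covariance.

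At zero field, the weak-localisation correction to all transport moments is
$$\sum_{k\ge1}\frac{\lambda^k}k\,\delta\langle{\rm Tr}\,T^k\rangle=-2\,{\rm artanh}\,\frac{h\,e^{-\theta\sqrt{1-h^2}}}{1+\sqrt{1-h^2}}.\tag{B.2}$$
At any field, the corrections to the conductance and the shot noise are
$$\delta\langle{\rm Tr}\,T\rangle=-\frac{\nu_1\nu_2\,e^{-\theta}}{1+2B^2},\qquad\delta\langle{\rm Tr}\,T(1-T)\rangle=\frac{\nu_1\nu_2(\nu_1-\nu_2)^2e^{-\theta}}{1+2B^2}.\tag{B.3}$$
Each term $C_\gamma$ contributes to the conductance autocorrelation the amount
$$\nu_1^2\nu_2^2\Big[\frac{e^{-2\theta}}{|D|^2}+(1-e^{-2\theta})\,{\rm Re}\frac1D\Big].\tag{B.4}$$

## Appendix C. Comparison with earlier results

**Random matrix theory.** For $\theta=\Gamma=\omega=\gamma=0$, equation (36) becomes $-\ln(1-\zeta_1\zeta_2)$, where $\zeta=\sqrt2h/(1-h)$ solves $1/s=3+\sqrt2(\zeta+1/\zeta)$. This is the universal covariance of a spectrum supported on $[3-\sqrt8,3+\sqrt8]$, as found for time delays in [4].

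**Survival probability.** The term of (32) that is linear in $s$ gives, at $B=0$,
$$\delta\langle{\rm Tr}\,\mu Q\rangle=-\frac{\Gamma\,e^{-\theta-2\Gamma\theta}}{(1+\Gamma)^3}.$$
Measure time in units of $\tau_{\rm D}$. The exit-time density is the second derivative of the survival probability $\varrho(t)$ of a uniform initial state. Equation (6) then implies $\langle{\rm Tr}\,\mu Q\rangle/M=1-\Gamma\int_0^\infty e^{-\Gamma t}\varrho(t)\,dt$. Inverting the Laplace transform,
$$\delta\varrho(t)=\frac{(t-2\theta)^2}{2M}\,e^{\theta-t}\,\Theta(t-2\theta).$$
This is the semiclassical result for cavities in equation (10) of [20], once the slightly different Ehrenfest times used there are identified. That result also fixes the first coefficient in (33).

**Conductance.** The first formula in (B.3) is the exponentially suppressed Lorentzian of [17]. At $D=1$, expression (B.4) is independent of $\theta$, in agreement with [16]. In general it interpolates between the RMT correlator $|D|^{-2}$ and the form ${\rm Re}\,D^{-1}$ obtained by Brouwer and Rahav for $\theta\to\infty$ [18].

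## References

[1] E. P. Wigner 1955 *Phys. Rev.* **98** 145

[2] F. T. Smith 1960 *Phys. Rev.* **118** 349

[3] P. W. Brouwer, K. M. Frahm and C. W. J. Beenakker 1997 *Phys. Rev. Lett.* **78** 4737

[4] F. D. Cunden 2015 *Phys. Rev. E* **91** 060102

[5] F. D. Cunden, F. Mezzadri, N. Simm and P. Vivo 2016 *J. Math. Phys.* **57** 111901

[6] G. Berkolaiko and J. Kuipers 2010 *J. Phys. A* **43** 035101

[7] G. Berkolaiko and J. Kuipers 2011 *New J. Phys.* **13** 063020

[8] J. Kuipers, D. V. Savin and M. Sieber 2014 *New J. Phys.* **16** 123018

[9] M. Novaes 2022 arXiv:2209.05963

[10] M. Novaes and J. Kuipers 2023 arXiv:2302.09030

[11] M. Novaes 2026 arXiv:2604.13193

[12] Y. V. Fyodorov and D. V. Savin 2026 arXiv:2606.10957

[13] I. L. Aleiner and A. I. Larkin 1996 *Phys. Rev. B* **54** 14423

[14] D. Waltner, J. Kuipers and K. Richter 2011 *Phys. Rev. B* **83** 195315

[15] P. G. Silvestrov, M. C. Goorden and C. W. J. Beenakker 2003 *Phys. Rev. Lett.* **90** 116801

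[16] P. W. Brouwer and S. Rahav 2006 *Phys. Rev. B* **74** 075322

[17] İ. Adagideli 2003 *Phys. Rev. B* **68** 233308

[18] P. W. Brouwer and S. Rahav 2007 *Phys. Rev. B* **75** 201303

[19] D. Waltner and J. Kuipers 2010 *Phys. Rev. E* **82** 066205

[20] D. Waltner, M. Gutiérrez, A. Goussev and K. Richter 2008 *Phys. Rev. Lett.* **101** 174101 (arXiv:0805.3585)

[21] P. Pakoński, K. Życzkowski and M. Kuś 2001 *J. Phys. A* **34** 9303

[22] B. Gutkin and V. Al. Osipov 2013 *Nonlinearity* **26** 177

[23] Y. V. Fyodorov and H.-J. Sommers 2000 *JETP Lett.* **72** 422

[24] D. V. Savin and H.-J. Sommers 2003 *Phys. Rev. E* **68** 036211

[25] R. S. Whitney and Ph. Jacquod 2005 *Phys. Rev. Lett.* **94** 116801

[26] C. Bordenave and B. Collins 2019 *Ann. Math.* **190** 811

[27] J. A. Mingo, P. Śniady and R. Speicher 2007 *Adv. Math.* **209** 212

[28] J. A. Mingo and M. Popa 2016 *J. Funct. Anal.* **271** 883

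[29] B. Collins and P. Śniady 2006 *Commun. Math. Phys.* **264** 773

[30] J. Tworzydło, A. Tajic and C. W. J. Beenakker 2004 *Phys. Rev. B* **69** 165318

[31] E. S. Meckes and M. W. Meckes 2013 *Electron. Commun. Probab.* **18** no. 78

[32] C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel 2024 arXiv:2405.16026
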